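\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Convection with measurable viscosity]{Heat transport in Stokes convection with measurable viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
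\subjclass[2020]{35Q35, 35R05, 76D07, 76R10}
\keywords{Rayleigh--B\'enard convection; Stokes system; measurable coefficients; Nusselt number}

\begin{abstract}
We study Rayleigh--B\'enard convection at infinite Prandtl number between no-slip plates, when the viscosity is a measurable tensor with ellipticity ratio $K$.
We bound the Nusselt number by an explicit power of the Rayleigh number below $1/2$.
This excludes the ultimate regime for every temperature-dependent viscosity that is bounded above and below.
For depth-dependent viscosity we obtain Malkus' exponent $1/3$, up to a logarithm.
In three dimensions we then show that Malkus' bound fails for every $K>1$, even for scalar viscosities.
The optimal exponent exceeds $1/3$ by an amount comparable to $(K-1)^2$ as $K\to1$, and it falls short of $1/2$ by an amount comparable to $K^{-1/2}$ as $K\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}
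We consider the equations of thermal convection at infinite Prandtl number,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\partial_tT+u\cdot\nabla T=\Delta T\quad&\text{in }\Omega,\\
-\dv(2A\,Eu)+\nabla p=\Ra\,Te_n,\qquad \dv u=0\quad&\text{in }\Omega,\\
u=0,\qquad T=1-z\quad&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
in the layer $\Omega=\bT^{n-1}\times(0,1)$, $n\ge2$, with vertical coordinate $z$.
Here $Eu$ is the symmetric gradient of $u$ and $\Ra>0$ is the Rayleigh number.
The viscosity $A$ is a measurable function of time and position.
Its values are symmetric operators on the space $\bS$ of trace-free symmetric matrices, and for some $K\ge1$ they satisfy
\begin{equation}\label{ell}
|\xi|^2\le A\xi:\xi\le K|\xi|^2,\qquad\xi\in\bS.
\end{equation}
Since no regularity is imposed, $A$ may depend on the solution.
The basic example is $A=\mu(T)I$, the standard model of mantle convection.

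The heat transport is measured by the Nusselt number $\Nu$; see Definition \ref{def}.
The two classical candidates for its growth are the law $\Nu\sim\Ra^{1/3}$ of Malkus \cite{Mal} and the ultimate law $\Nu\sim\Ra^{1/2}$.
We ask which of them is the optimal bound under \eqref{ell}.
For $n=3$ and $K>1$ the answer is neither.

Our first aim is an upper bound.
We prove that, for $K>1$,
\[
\Nu\le C(\Ra\log\Ra)^{1/(2+\alpha_K)},\qquad
\alpha_K=\frac{3\sqrt K}{K+1+\sqrt{K^2-K+1}};
\]
see Theorem \ref{thm1}.
If $A$ is independent of the horizontal variables, the exponent improves to $1/3$; see Theorem \ref{thm2}.

Upper bounds for constant viscosity have a long history.
The bound $C\Ra^{1/2}$ is due to Howard \cite{How} and Doering--Constantin \cite{DC}.
At infinite Prandtl number, Constantin--Doering \cite{CD} obtained $C\Ra^{1/3}(\log\Ra)^{2/3}$.
The logarithmic factor was reduced by Doering--Otto--Reznikoff \cite{DOR} and Otto--Seis \cite{OS}; see Chanillo--Malchiodi \cite{CM} concerning its removal.
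For stress-free plates, the exponent $2/5$ was recently reached in \cite{DJLW}.
All of these improvements on $1/2$ use the constant coefficients of the Stokes operator.
For variable viscosity, the exponent $1/3$ is predicted by boundary layer theory \cite{MC,Sol}, but we know of no earlier rigorous bound with exponent below $1/2$.
Our proof rests on a weighted inequality for divergence-free fields.
It is related to the weighted positivity of the bi-Laplacian in \cite{DOR}, but it bounds an angle between two strain fields, and so it tolerates measurable coefficients.

Our second aim is to show that the dependence on $K$ is real.
We construct smooth solutions with
\[
\Nu\gtrsim\Ra^{1/3+c(K-1)^2}\quad(1<K\le2),\qquad
\Nu\gtrsim\Ra^{1/2-C/\sqrt K}\quad(K\text{ large}).
\]
Both corrections have the same order as in the upper bound.
The heat is carried by columns that branch toward the plates.
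This design goes back to Busse \cite{Bus} and was developed by Doering--Tobasco \cite{DT} and Kumar \cite{Kum}, whose flows are not required to satisfy a momentum equation.
Here buoyancy must drive the flow, so work done in the bulk has to be transmitted to the boundary layers.
We achieve this with an auxiliary flow that leaves the temperature essentially undisturbed.

The viscosities in our examples are prescribed and depend on $\Ra$.
We do not decide whether Malkus' bound holds for a fixed law $\mu(T)$, and we do not find the exact optimal exponent at a given $K$.

Section \ref{s2} states the results and Section \ref{s3} collects the tools.
The theorems are proved in Section \ref{s4}.
The column flows are built in Section \ref{s5}, and two lemmas are proved in the Appendix.

\section{Main results}\label{s2}
We first fix notation.
We write $u=(u',w)$, where $w$ is the vertical component, and let $V$ be the space of divergence-free fields in $H^1_0(\Omega)^n$.
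The horizontal mean of $f$ is $\overline f$, and $\langle f\rangle_t=t^{-1}\int_0^t\overline f\,ds$.
The trace-free part of a matrix $\sigma$ is $\sigma^0$.

\begin{definition}\label{def}
A weak solution of \eqref{sys} is a pair $(u,T)$ with $u\in L^\infty(0,\infty;V)$, $0\le T\le1$, and
\[
T-(1-z)\in C([0,\infty);L^2(\Omega))\cap L^2_{\rm loc}([0,\infty);H^1_0(\Omega)),
\]
such that the first equation holds in distributions and, for a.e.\ $t$,
\begin{equation}\label{weak}
\int_\Omega2A\,Eu:Ev=\Ra\int_\Omega Tv_n,\qquad\forall v\in V.
\end{equation}
Its Nusselt number is $\Nu=\limsup_{t\to\infty}N_t$, where $N_t=1+\int_0^1\langle wT\rangle_t\,dz$.
\end{definition}

By the maximum principle, the condition $0\le T\le1$ restricts only the initial data.

\subsection{Upper bounds}
In this subsection $n\ge2$ and the horizontal periods are arbitrary.

\begin{theorem}\label{thm1}
Assume \eqref{ell} with $K>1$, and let $\Ra\ge2$.
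Then every weak solution of \eqref{sys} satisfies
\[
\Nu\le C(\Ra\log\Ra)^{1/(2+\alpha_K)},
\]
where $C=C(K)$.
\end{theorem}

\begin{remark}\label{rem}
The theorem covers $A=\mu(z,T,Eu)I$ for every Borel function $\mu$ with values in $[1,K]$.
The exponent is below $0.346$ for $K=2$ and below $0.407$ for $K=10$.
It equals $\frac13+\frac1{36}(K-1)^2+O((K-1)^3)$ as $K\to1$, and $\frac12-\frac38K^{-1/2}+O(K^{-1})$ as $K\to\infty$.
\end{remark}

\begin{theorem}\label{thm2}
Assume \eqref{ell} with $A=A(t,z)$, and let $\Ra\ge2$.
Then every weak solution of \eqref{sys} satisfies $\Nu\le C(\Ra\log\Ra)^{1/3}$, where $C=C(n,K)$.
\end{theorem}

\subsection{Lower bounds}\label{lower}
Now let $n=3$ and $\bT=\bR/2\pi\mathbb Z$, with coordinates $(x,y,z)$.
Each of the next three theorems holds along a sequence $\Ra\to\infty$.
The constant $c_K>0$ depends only on $K$, while $c$, $C$, and $K_0$ are positive absolute constants.

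\begin{theorem}\label{thm3}
Let $1<K\le2$.
There are smooth time-periodic viscosities satisfying \eqref{ell}, and smooth time-periodic solutions of \eqref{sys}, such that
$\Nu\ge c_K\Ra^{1/3+c(K-1)^2}$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $K\ge K_0$.
There are smooth time-independent viscosities satisfying \eqref{ell}, and smooth steady solutions of \eqref{sys}, such that
$\Nu\ge c_K\Ra^{1/2-C/\sqrt K}$.
\end{theorem}

Anisotropy is not needed to violate Malkus' bound.

\begin{theorem}\label{thm5}
For each $K>1$ there is $\gamma_K>1/3$ with the following property.
There are measurable functions $\mu:(0,\infty)\times\Omega\to\{1,K\}$, and weak solutions of \eqref{sys} with $A=\mu I$, such that $\Nu\ge c_K\Ra^{\gamma_K}$.
\end{theorem}

Let $\gamma(K)$ be the infimum of the exponents $\gamma$ for which $\Nu\le C(K,\gamma)\Ra^\gamma$ holds for all $\Ra\ge2$, all $A$ satisfying \eqref{ell}, and all weak solutions.
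This is a nondecreasing function of $K$.
Theorems \ref{thm1}, \ref{thm3}, and \ref{thm4}, together with Remark \ref{rem}, give the following.

\begin{corollary}
We have $\frac13<\gamma(K)<\frac12$ for every $K>1$.
Moreover,
\[
\begin{aligned}
c(K-1)^2\le\gamma(K)-\tfrac13\le C(K-1)^2&\qquad\text{for }1<K\le2,\\
cK^{-1/2}\le\tfrac12-\gamma(K)\le CK^{-1/2}&\qquad\text{for }K\ge2.
\end{aligned}
\]
\end{corollary}

\section{Some auxiliary results}\label{s3}

\subsection{The heat flux}
The following use of the flux is standard; compare \cite{OS}.

\begin{lemma}\label{flux}
Let $(u,T)$ be a weak solution, let $0<\delta\le1$, and let $\phi\in C^1[0,1]$ be nonnegative and nonincreasing.
Then
\begin{gather}
\label{f1}
N_t\le t^{-1}+\delta^{-1}+\sup_{z\le\delta}\langle w^2\rangle_t^{1/2},\\
\label{f2}
\int_0^1\phi\,\langle wT\rangle_t\,dz\le(N_t+t^{-1})\int_0^1\phi\,dz.
\end{gather}
\end{lemma}

\begin{proof}
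The function $J=\langle wT-\partial_zT\rangle_t$ has mean $N_t$ on $(0,1)$.
The heat equation gives $J'=(\overline T(0,\cdot)-\overline T(t,\cdot))/t$, so $|J-N_t|\le1/t$.
Averaging $J$ over $(0,\delta)$ and using $0\le T\le1$ gives \eqref{f1}.
For \eqref{f2}, integrate $\phi J$ and note that
\[
\int_0^1\phi\,\partial_z\langle T\rangle_t\,dz=-\phi(1)-\int_0^1\phi'(\langle T\rangle_t-1)\,dz\le0.\qedhere
\]
\end{proof}

\subsection{A weighted inequality}

\begin{lemma}\label{angle}
Let $0\le\alpha<1$, $\rho=4\alpha/(3+\alpha^2)$, and $\phi=(z+\epsilon)^{-\alpha}$ with $\epsilon>0$.
For every $u\in V$ there is $v\in V$ such that $v_n=\phi w$ and
\begin{equation}\label{ang}
\int_\Omega Eu:Ev\ge\frac{1-\rho}2\int_\Omega\phi|Eu|^2+\frac{1+\rho}2\int_\Omega\phi^{-1}|Ev|^2.
\end{equation}
\end{lemma}

\begin{proof}
Consider a horizontal Fourier coefficient of $u$ with frequency $\kappa\ne0$, and put $k=|\kappa|$.
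Since $\dv u=0$, it has the form
\[
\hat u=\big(ik^{-1}\kappa\,\psi'+g,\;k\psi\big),\qquad\psi\in H^2_0(0,1),\quad g\in H^1_0(0,1)^{n-1},\quad\kappa\cdot g=0.
\]
For $\kappa=0$ we have $\hat u=(g,0)$, and we put $\psi=0$.
The contribution of this mode to $2|Eu|^2$ is $|Y\psi|^2+|Yg|^2$, where
\[
Y\psi=(\psi''+k^2\psi,\,2k\psi'),\qquad Yg=(g',\,kg).
\]
Define $v$ by replacing $(\psi,g)$ with $(\phi\psi,\phi g)$ in every mode.
Then $v_n=\phi w$, and $v\in V$ because $\phi$ is smooth on $[0,1]$.
It suffices to check \eqref{ang} for one real $\psi$ and for one real component of $g$.

Let $f$ be either of these, and set $r=z+\epsilon$, $b=\alpha/2$, and $h=r^{-b}f$.
Then
\[
r^{-b}Yf=P+bQ,\qquad r^{b}Y(\phi f)=P-bQ.
\]
For $f=g$ we have $P=(h',kh)$ and $Q=(h/r,0)$.
For $f=\psi$ we have
\[
P=\big(h''+k^2h+b^2h/r^2,\;2kh'\big),\qquad Q=\big(2h'/r-h/r^2,\;2kh/r\big).
\]
After expanding the squares, \eqref{ang} follows from
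\begin{equation}\label{PQ}
\rho\,(P,Q)-b\|Q\|^2\ge0,
\end{equation}
with the inner product and norm of $L^2(0,1)$.
For $f=g$ we have $(P,Q)=\frac12\|Q\|^2$, and \eqref{PQ} holds since $\rho\ge\alpha$.

For $f=\psi$, put $I_0=\int h^2r^{-4}$, $I_1=\int h'^2r^{-2}$, and $I_2=k^2\int h^2r^{-2}$.
Integration by parts gives $\int hh'r^{-3}=\frac32I_0$, so $I_1\ge\frac94I_0$ by the Cauchy--Schwarz inequality.
It also gives
\[
(P,Q)=2I_1-(3-2b^2)I_0+2I_2,\qquad\|Q\|^2=4I_1-5I_0+4I_2.
\]
By the choice of $\rho$, the left side of \eqref{PQ} equals $2(\rho-\alpha)\big(I_1-\frac94I_0+I_2\big)$, which is nonnegative.
\end{proof}

\subsection{Viscosities with prescribed stress}
For the rest of this section we work in the setting of Section \ref{lower}.
All stress fields are symmetric, and smooth means smooth on $\overline\Omega$.

\begin{lemma}\label{real}
Let $u\in V$, $T$, and $\sigma$ be smooth, with $0\le T\le1$ and $-\dv\sigma=R(T-\overline T)e_3$, where $R>0$.
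Suppose that, for some constants $0<\lambda<\Lambda$,
\begin{equation}\label{cone}
(\sigma^0-2\lambda Eu):(2\Lambda Eu-\sigma^0)>0\quad\text{on }\overline\Omega.
\end{equation}
If $0\le T_1\le1$ and $\|T_1-T\|_{L^2}$ is small enough, then there is a continuous $A$, satisfying \eqref{ell} with $K=\Lambda/\lambda$, such that $(u,T_1)$ satisfies \eqref{weak} with $\Ra=R/\lambda$.
If $T_1$ is smooth, so is $A$.
\end{lemma}

\begin{proof}
Solve the Lam\'e system $-\dv E\varphi=R(T_1-T)e_3$ with $\varphi=0$ on $\partial\Omega$.
The $W^{2,4}$ estimate \cite{ADN} gives
\[
\|E\varphi\|_{C(\overline\Omega)}\le CR\|T_1-T\|_{L^4}\le CR\|T_1-T\|_{L^2}^{1/2}.
\]
Hence $\tilde\sigma=\sigma+E\varphi$ still satisfies \eqref{cone}.
With $e=2Eu$ and $\varsigma=\lambda^{-1}\tilde\sigma^0-e$, this reads $|\varsigma|^2<(K-1)\,\varsigma:e$.
Therefore
\[
A\xi=\xi+\frac{\varsigma:\xi}{\varsigma:e}\,\varsigma
\]
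satisfies \eqref{ell} and $2A\,Eu=\lambda^{-1}\tilde\sigma^0$.
The trace of $\tilde\sigma$ and the term $\overline Te_3$ are absorbed by the pressure.
\end{proof}

\subsection{Column flows}\label{notation}
We write $e_{ii}=e_i\otimes e_i$, and $e_{ij}=e_i\otimes e_j+e_j\otimes e_i$ for $i\ne j$.
For a function with zero mean in $x$, $I_x$ denotes its primitive in $x$ with zero mean; we use the same notation for other periodic variables.

Fix a smooth function $d(z)$ with $|d'|\le1$, equal to $\min(z,1-z)$ where this is at most $\frac14$, and with values in $(\frac14,\frac12]$ elsewhere.
Fix $0\le\omega\in C_c^\infty(\frac12,2)$ such that the functions $\omega_j(r)=\omega(2^jr)$ satisfy $\sum_{j\in\mathbb Z}\omega_j^2=1$ for $r>0$.
Note that $\omega=1$ near $1$.
Given dyadic numbers $a=2^{-J}\le\frac1{64}$ and $\delta=2^{-J'}<a$, put
\[
r=d+\delta,\qquad X_*(y,z)=\sum_{j\ge J}2^{-j}\omega_j(r)\cos(2^jy).
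\]
Then $|\nabla^lX_*|\le C_lr^{1-l}$, and $X_*$ has a period at most $Cr$ in $y$.
It vanishes for $r\ge2a$ and is independent of $z$ near $\partial\Omega$.
Finally, let $\chi(z)\in[0,1]$ be smooth, with $\chi=0$ for $d\le3a$, $\chi=1$ for $d\ge4a$, and $|\chi'|\le C/a$.

The next result is proved in Section \ref{s5}.

\begin{proposition}\label{col}
Let $0<\beta<\frac12$ and $0<\eta\le a^\beta$, and let $X=0$ or $X=X_*$.
For every sufficiently small dyadic $\delta$, there are numbers $R,\Gamma,N>0$, an integer $k$, and smooth $T$, $u_1\in V$, and $\sigma_1$ with the following properties.
\begin{enumerate}[(a)]
\item
$T$ is a function of $(x-X,z)$, with $0\le T\le1$ and $T=1-z$ on $\partial\Omega$.
Moreover,
\[
u_1\cdot\nabla T=\Delta T,\qquad-\partial_zT|_{z=0}=N,\qquad-\dv\sigma_1=R(T-\overline T)e_3.
\]
If $X=0$, then $u_1$ is independent of $y$.
\item
$|\nabla u_1|+|\sigma_1|\le C\Gamma(1+\eta r^{-\beta})$ with an absolute constant $C$.
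\item
$\sigma_1=2Eu_1=-\Gamma\sin(kx)\,e_{13}$ for $d\ge3a$.
\item
$N\ge c(\beta,\eta)R^{1/(3-2\beta)}$, and $N,k\to\infty$ as $\delta\to0$.
\end{enumerate}
\end{proposition}

\section{Proofs of main theorems}\label{s4}

\subsection{Proof of Theorem \ref{thm1}}
The function $\rho(\alpha)=4\alpha/(3+\alpha^2)$ has $\rho'\ge\frac12$ on $[0,1]$, and $\alpha_K\in(0,1)$ is the root of $\rho=2\sqrt K/(K+1)$.
Let $0\le\alpha<\alpha_K$.
At a fixed time, take $v$ from Lemma \ref{angle} and put $D_+=\int\phi|Eu|^2$ and $D_-=\int\phi^{-1}|Ev|^2$.
The operator $2A-(K+1)I$ has norm at most $K-1$.
Hence \eqref{weak}, \eqref{ang}, and Young's inequality yield
\[
\Ra\int_\Omega\phi\,wT\ge\frac{K+1}2\big((1-\rho)D_++(1+\rho)D_-\big)-(K-1)\sqrt{D_+D_-}\ge c_0D_+,
\]
where
\[
c_0=\frac{4K-(K+1)^2\rho^2}{2(K+1)(1+\rho)}\ge c(K)(\alpha_K-\alpha).
\]
Average in time, apply \eqref{f2}, and let $\epsilon\to0$.
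With $c_1=(1-\alpha)c_0$, we get
\[
c_1\int_0^1z^{-\alpha}\langle|Eu|^2\rangle_t\,dz\le\Ra\,(N_t+t^{-1}).
\]
Since $|\partial_zw|\le|Eu|$ and $w=0$ at $z=0$, it follows that $c_1\langle w^2\rangle_t\le z^{1+\alpha}\Ra\,(N_t+t^{-1})$.
Thus \eqref{f1} gives
\[
\Nu\le\delta^{-1}+\big(\delta^{1+\alpha}\Ra\,\Nu/c_1\big)^{1/2}.
\]
If $\Nu\ge2$, we take $\delta=2/\Nu$.
For every $\Ra>0$ we conclude that
\begin{equation}\label{up}
\Nu\le\max\big\{2,\,(16\,\Ra/c_1)^{1/(2+\alpha)}\big\}.
\end{equation}
The theorem follows on choosing $\alpha=\max\{0,\alpha_K-1/\log\Ra\}$.\qed

\subsection{Proof of Theorem \ref{thm2}}
We bound a Green function by combining energy estimates with local regularity, as in Hofmann--Kim \cite{HK} and, for the Stokes system, Choi--Lee \cite{CL}.
The local estimate is a one-mode version of the Lipschitz estimate of Dong--Kim \cite{DK}; we include its proof.

Fix $t$ and a horizontal frequency $\kappa\ne0$, and put $k=|\kappa|$.
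Let $V_\kappa$ consist of all $v=(v_h,v_n)\in H^1_0((0,1);\mathbb C^n)$ with $i\kappa\cdot v_h+\partial_zv_n=0$.
Let $E_\kappa$ be the symmetric gradient with $\nabla$ replaced by $(i\kappa,\partial_z)$.
Set $\|v\|_s^2=\int_0^s(|\partial_zv|^2+k^2|v|^2)$.
On $V_\kappa$ we have
\[
2\int_0^1|E_\kappa v|^2=\|v\|_1^2,\qquad|v(z)|\le z^{1/2}\|v\|_z.
\]
For $\zeta\in(0,1)$, let $G=G^\zeta\in V_\kappa$ solve
\[
\int_0^12A\,E_\kappa G:(E_\kappa v)^*=v_n(\zeta)^*,\qquad\forall v\in V_\kappa,
\]
where $*$ is complex conjugation.
Then $\|G\|_1\le\zeta^{1/2}$ and $\hat u=\Ra\int_0^1G^\zeta\,\hat T(\zeta)\,d\zeta$.
We claim that
\begin{equation}\label{green}
|G^\zeta_n(z)|\le Cz^2/(z+\zeta).
\end{equation}
For $\zeta\le2z$ this follows from $|G(z)|\le(z\zeta)^{1/2}$, so assume $z<\zeta/2$.

\smallskip
\noindent\textbf{Step 1.}
Let $s+1/k\le\zeta$.
Take a cutoff $\vartheta$ equal to $1$ on $(0,s)$ and to $0$ beyond $s+1/k$, with $|\vartheta^{(l)}|\le Ck^l$ for $l\le2$.
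The field $v=\vartheta G+(i\kappa k^{-2}\vartheta'G_n,0)$ lies in $V_\kappa$, and $v_n(\zeta)=0$.
Hence
\[
\|G\|_s^2\le\|v\|_1^2\le\int_0^12A\,E_\kappa(v-G):(E_\kappa v)^*\le C\big(\|G\|_{s+1/k}^2-\|G\|_s^2\big).
\]
Thus $\|G\|_s^2\le\frac C{C+1}\|G\|_{s+1/k}^2$, and iteration gives
\begin{equation}\label{decay}
\|G\|_{\zeta/2}\le Ce^{-ck\zeta}\zeta^{1/2}.
\end{equation}
If $kz\ge1$, then $|G(z)|\le C\zeta(k\zeta)^{-2}\le Cz^2/\zeta$, which is \eqref{green}.

\smallskip
\noindent\textbf{Step 2.}
It remains to treat $z\le s:=\min(1/k,\zeta/2)$.
Let $\Sigma=2A\,E_\kappa G-\pi I$ be the stress, with pressure $\pi$.
Write $\Sigma_h$ for its horizontal block and $\tau=(\Sigma_{jn})_{j<n}$.
On $(0,s)$ the equations read
\[
\partial_z\Sigma_{nn}=-i\kappa\cdot\tau,\qquad
\partial_z\tau=-i\kappa\Sigma_{nn}-i(\Sigma_h-\Sigma_{nn}I)\kappa.
\]
Neither $\tau$ nor $\Sigma_h-\Sigma_{nn}I$ involves $\pi$, so both are bounded by $C|E_\kappa G|$.
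Since $ks\le1$, the function $\tau$ differs from the affine function $\tau(0)-i\kappa\Sigma_{nn}(0)z$ by at most $Cs^{-1/2}\|G\|_s$.
An affine function is bounded by a constant times its quadratic mean.
Therefore $|\tau|\le Cs^{-1/2}\|G\|_s$ on $(0,s)$.

By the divergence constraint, $E_\kappa G$ is the symmetric part of $\partial_zG_h\otimes e_n$ up to an error $O(k|G|)$.
Hence \eqref{ell} gives
\[
|\partial_zG_h|\le C(|\tau|+k|G|)\le Cs^{-1/2}\|G\|_s\quad\text{on }(0,s).
\]
Integrating twice and using \eqref{decay}, we get
\[
|G_n(z)|\le Ckz^2(\zeta/s)^{1/2}e^{-ck\zeta}\le Cz^2/\zeta.
\]
This proves \eqref{green}.

\smallskip
\noindent\textbf{Step 3.}
Since $\overline w=0$ and $|T|\le1$, Parseval's identity, Minkowski's inequality, and \eqref{green} give
\[
\big(\overline{w^2}\big)^{1/2}\le C\,\Ra\,z^2\log(2/z).
\]
Now apply \eqref{f1} with $\delta=(\Ra\log\Ra)^{-1/3}$.\qed

\subsection{Proof of Theorem \ref{thm3}}\label{small}
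Let $\epsilon>0$ be small, and take $\beta$ and $g$ from Lemma \ref{koch}.
Let $a$ be the smallest dyadic number with $a^\beta\ge\epsilon^2$.
Apply Proposition \ref{col} with $X=0$ and $\eta=\epsilon^2$.
In this proof $c$ and $C$ are absolute, and $o(1)$ denotes terms that tend to zero uniformly as $\delta\to0$ with $\epsilon$ fixed.
Put $M=1+\epsilon r^{-\beta}$.
By the choice of $a$,
\begin{equation}\label{Mlarge}
M\ge c/\epsilon\quad\text{for }d\le4a.
\end{equation}

\smallskip
\noindent\textbf{Step 1.}
We build a nearly Newtonian shear flow whose strain grows toward the plates.
Let $\Phi=(\Phi^1,\Phi^2)=\frac12d^2g(y,r)$.
Fix a smooth $U(z)$ equal to $z$ for $z\le\frac14$ and to $z-1$ for $z\ge\frac34$.
Define
\[
\begin{aligned}
u_2&=\epsilon\big(\Phi^1_{yz},\;U+\Phi^2_{yz},\;-\Phi^2_{yy}\big),\\
\sigma_2&=\epsilon\big[\Phi^1_{yzz}e_{13}+(1+\Phi^2_{yzz})e_{23}+(C_1M-\Phi^1_{zzz})e_{12}-\Phi^2_{zzz}e_{22}-\Phi^2_{yyz}e_{33}\big].
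\end{aligned}
\]
Then $u_2\in V$ and $\dv\sigma_2=0$.
For $d\le\frac14$, Lemma \ref{koch} shows that $\Phi_{yzz}-g_y$, $\Phi_{zzz}$, $\Phi_{yyz}$, and $\Phi_{yyy}$ are $O(\epsilon r^{-\beta})$.
For $d\ge\frac14$, all third derivatives of $\Phi$ are $O(1)$.
Put $H=\sigma_2-2Eu_2$.
For a large absolute constant $C_1$ and small $\epsilon$, we obtain
\begin{equation}\label{H}
\begin{gathered}
H_{11}=H_{13}=0,\qquad|H|\le C\epsilon M,\qquad(\sigma_2)_{12}\ge\epsilon M,\\
\big|\big((\sigma_2)_{13},(\sigma_2)_{23}\big)\big|\ge\tfrac13(M-1)\quad\text{for }d\le\tfrac14.
\end{gathered}
\end{equation}

\smallskip
\noindent\textbf{Step 2.}
The strains of $u_1$ and $\Gamma u_2$ may cancel at some points, so we move the error $H$ away from those points.
Put
\[
b=(\sigma_2)_{13},\qquad\varrho=\frac{(b-\sin kx)^2}{b^2+\frac12},\qquad F=\chi(\varrho-1)H.
\]
Then $0\le\varrho\le3$, and $F$ has zero mean and period $2\pi/k$ in $x$.
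Its derivatives in $y$ and $z$ are bounded independently of $\delta$, because $F=0$ for $d\le3a$.
Define $u_3=(I_x^2\partial_yF_{12},-I_xF_{12},0)$ and
\[
(\sigma_3)_{ij}=F_{ij},\qquad(\sigma_3)_{1i}=-I_x\partial_jF_{ij},\qquad(\sigma_3)_{11}=I_x^2\partial_i\partial_jF_{ij},
\]
where $i,j\in\{2,3\}$ and repeated indices are summed.
Then $u_3\in V$ and $\dv\sigma_3=0$.
Each $I_x$ gains a factor $1/k$.
Hence the first row of $\sigma_3$ is $o(1)$, and $\sigma_3-2Eu_3=F+o(1)$.

Let $u=u_1+\Gamma(u_2+u_3)$ and $\sigma=\sigma_1+\Gamma(\sigma_2+\sigma_3)$.
We claim that, for small $\delta$,
\begin{equation}\label{near}
\sigma^0\ne0,\qquad|\sigma-2Eu|\le C\epsilon|\sigma^0|\quad\text{on }\overline\Omega.
\end{equation}
By Proposition \ref{col}(b),(c) and \eqref{Mlarge}, we have $|\sigma_1-2Eu_1|\le C\epsilon\Gamma M$.
Thus $|\sigma-2Eu|\le C\epsilon\Gamma M$ everywhere.
Suppose first that $M\ge M_0$, where $M_0$ is a large absolute constant.
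Then $d\le\frac14$, and \eqref{H} gives, for small $\epsilon$,
\[
\Gamma^{-1}|(\sigma_{13},\sigma_{23})|\ge\tfrac13(M-1)-C-C\epsilon M\ge M/4.
\]
So \eqref{near} holds at such points.
If instead $M\le M_0$, then $d>4a$ by \eqref{Mlarge}, and
\[
\Gamma^{-1}(\sigma-2Eu)=\varrho H+o(1),\quad
\Gamma^{-1}\sigma_{13}=b-\sin kx+o(1),\quad
\Gamma^{-1}\sigma_{12}\ge\epsilon/2.
\]
Since $\varrho\le\sqrt{3\varrho}\le C|b-\sin kx|$, we get $|\sigma-2Eu|\le C\epsilon(|\sigma_{13}|+|\sigma_{12}|)$.
This proves \eqref{near}.
It follows that $|\sigma^0-2Eu|<C_2\epsilon|2Eu|$ for an absolute $C_2$, which is \eqref{cone} with $\lambda=1-C_2\epsilon$ and $\Lambda=1+C_2\epsilon$.

\smallskip
\noindent\textbf{Step 3.}
We remove the effect of $u_2+u_3$ on the temperature by translating the pattern rapidly in $y$.
For a speed $\nu>0$, let $T_\nu$ be the smooth solution of
\[
(u-\nu e_2)\cdot\nabla T_\nu=\Delta T_\nu\ \text{ in }\Omega,\qquad T_\nu=1-z\ \text{ on }\partial\Omega.
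\]
Then $0\le T_\nu\le1$.
Testing with $T_\nu-(1-z)$ bounds $T_\nu$ in $H^1$ independently of $\nu$.
Dividing the equation by $\nu$ shows that every weak limit as $\nu\to\infty$ is independent of $y$.

The mean of $u$ in $y$ has the form $u_1+f(x,z)e_2$.
Testing with functions independent of $y$, we see that the limit solves the same Dirichlet problem as $T$.
By uniqueness, $T_\nu\to T$ in $L^2$.

For large $\nu$, Lemma \ref{real} therefore provides a smooth $A$ for the pair $(u,T_\nu)$.
Evaluating $A$, $u$, and $T_\nu$ at $(x,y-\nu t,z)$ gives a time-periodic solution of \eqref{sys} with $\Ra=R/\lambda$.
As $\nu\to\infty$, its Nusselt number tends to $1+\int_0^1\overline{(u_1)_3T}\,dz$.
This equals $N$, because the steady flux $\overline{(u_1)_3T-\partial_zT}$ is independent of $z$.

Choose $\epsilon=c(K-1)$, so that $\Lambda/\lambda\le K$.
Proposition \ref{col}(d) gives $\Nu\ge c_K\Ra^{1/(3-2\beta)}$, with $\beta\ge c(K-1)^2$.
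As $\delta\to0$ we have $\Nu\to\infty$, and hence $\Ra\to\infty$ by \eqref{up}.\qed

\subsection{Proof of Theorem \ref{thm4}}
Let $0<\alpha\le\frac12$ and $\beta=(1-\alpha)/2$.
Apply Proposition \ref{col} with $X=X_*$ and $\eta=\alpha a$, where $a$ will be a small absolute constant.
Until $a$ is fixed, all constants are independent of $a$, $\alpha$, and $\delta$.
Put
\[
F(r)=r^{3/4}+a^{1/4}r^{1-\beta},\qquad m=F/r,\qquad Q=2F'-m=\tfrac12r^{-1/4}+\alpha a^{1/4}r^{-\beta}.
\]
Then $\alpha m\le Q\le m$, and $m$ is comparable to $a^{-1/4}$ for $a\le r\le5a$.

Choose a smooth $U(z)$, odd about $z=\frac12$, such that
\[
U=F(r)-F(\delta)\ \text{ for }z\le4a,\qquad-Ca^{3/4}\le U'\le Ca^{-1/4}\ \text{ for }d\ge4a.
\]
To do so, let $U$ level off on $[4a,5a]$ at a height $O(a^{3/4})$ and decrease on $[\frac14,\frac34]$.
For $d\le4a$ we have $m/2\le U'\le m$ and $|U|\le rm$.

\smallskip
\noindent\textbf{Step 1.}
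The horizontal field $u_2=(W,U,0)$, with $W=UX_y$, belongs to $V$.
It annihilates $x-X$ and $z$, so $u_2\cdot\nabla T=0$.
We pair it with a divergence-free stress.
Let $B=-2mX$ and $\mathcal J=B_zW_y-B_yW_z$.
The mean of $\mathcal J$ in $y$ is $P'(z)$, where $P$ is the mean of $BW_y$, namely
\[
P=mU\sum_{j\ge J}\omega_j(r)^2.
\]
The function $f=(P'-\mathcal J)/U'$, extended by zero for $r\ge2a$, has zero mean in $y$.
It has a period at most $Cr$ in $y$, and $|f|+r|\nabla f|\le Cm$.
For $\tau=C_1a^{-1/4}$, define
\[
\sigma_2=B_ze_{12}-B_ye_{13}+(\tau+f)e_{23}-(I_yf_z)e_{22}+\Big(\int_z^{1/2}f_y\,dz\Big)e_{33}.
\]
Then $\dv\sigma_2=0$ and
\[
\sigma_2:Eu_2=\mathcal J+(\tau+f)U'=P'+\tau U'.
\]
Near either plate, for $r\le a$, we have
\[
P'=\frac{d}{dr}\big(m(F-F(\delta))\big)\ge\frac d{dr}\frac{F^2}r=mQ.
\]
For $a\le r\le4a+\delta$ we have $P'\ge-Cm^2$, and we fix $C_1$ so large that $\tau U'\ge(C+1)m^2$ there.
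Using also $\int_r^\infty m(s)\,ds/s\le4m(r)$, we obtain
\begin{equation}\label{power}
\sigma_2:Eu_2\ge mQ,\qquad|\sigma_2|+|Eu_2|\le Cm\qquad\text{for }d\le4a.
\end{equation}

\smallskip
\noindent\textbf{Step 2.}
Set
\[
u=u_1+\Gamma u_2+\Gamma\chi\,\frac{\sin2kx}{4k}\,e_2,\qquad\sigma=\sigma_1+\Gamma\sigma_2+\Gamma e_{12}.
\]
Since $T$ is independent of $y$ where $\chi\ne0$, we still have $u\cdot\nabla T=\Delta T$.
Also $u\in V$ and $\dv\sigma=\dv\sigma_1$.

For $d\le4a$ and $k\ge1/a$, Proposition \ref{col}(b) gives
\[
|\sigma-\Gamma\sigma_2|+|Eu-\Gamma Eu_2|\le C\Gamma(1+\alpha ar^{-\beta})\le C\Gamma a^{1/4}Q.
\]
By \eqref{power}, in this region $|\sigma|+|Eu|\le C\Gamma m$ and
\[
\sigma:Eu\ge(1-Ca^{1/4})\Gamma^2mQ.
\]
For $d\ge4a$ we have $u_2=Ue_2$ and $\sigma_2=\tau e_{23}$.
By Proposition \ref{col}(c), in this region $|\sigma|+|Eu|\le C\Gamma a^{-1/4}$ and
\[
\sigma:Eu=\Gamma^2\big(\sin^2kx+\tfrac12\cos2kx+\tau U'\big)\ge\big(\tfrac12-Ca^{1/2}\big)\Gamma^2.
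\]
Now fix $a$ small.
Since $Q\ge\alpha m$, there is an absolute $c_1\in(0,1)$ such that
\[
\sigma^0:2Eu\ge c_1\alpha\big(|\sigma^0|^2+|2Eu|^2\big)>0\quad\text{on }\overline\Omega.
\]
This implies \eqref{cone} with $\lambda=c_1\alpha$ and $\Lambda=1/\lambda$.

Take $\alpha=1/(c_1\sqrt K)$, which is at most $\frac12$ for $K\ge K_0$.
Lemma \ref{real} with $T_1=T$ makes $(u,T)$ a steady solution with $\Ra=R/\lambda$ and
\[
\Nu=N\ge c_K\Ra^{1/(2+\alpha)}.
\]
Here $1/(2+\alpha)\ge\frac12-\frac\alpha4$, and $\Ra\to\infty$ as $\delta\to0$ by \eqref{up}.\qed

\subsection{Proof of Theorem \ref{thm5}}
Take $\mu_*$ and $K_*$ from Lemma \ref{lam}.
Let $(u^*,T^*)$ be a solution built in Section \ref{small} with ratio $K_*$, and multiply its viscosity and Rayleigh number by $\mu_*$.
We follow this solution by updating a scalar viscosity at short time intervals.
All norms without a subscript are those of $L^2(\Omega)$.

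Let $\epsilon>0$ be small.
Suppose that $0\le T(t_0)\le1$ and $\|T(t_0)-T^*(t_0)\|\le\epsilon$.
By Lemma \ref{real}, $u^*(t_0)$ is the Stokes velocity generated by $\Ra\,T(t_0)e_3$ for some continuous $A$ with $\mu_*I\le A\le\mu_*K_*I$.
By translation invariance, the smallness required of $\epsilon$ is independent of $t_0$.
Lemma \ref{lam} then gives $\mu:\Omega\to\{1,K\}$ whose Stokes velocity satisfies $\|u(t_0)-u^*(t_0)\|\le\epsilon/2$.

With this $\mu$, \eqref{sys} has a weak solution starting from $T(t_0)$, by the Galerkin method and the maximum principle.
The energy estimates bound $\partial_tT$ in $L^2(t_0,t_0+1;H^{-1})$.
Hence
\[
\|u(t)-u(t_0)\|\le C\|T(t)-T(t_0)\|_{H^{-1}}\le C(t-t_0)^{1/2},\qquad t_0\le t\le t_0+1,
\]
where $C$ depends on $\Ra$ but not on $\mu$, $t_0$, or $T(t_0)$.
So there is a fixed $t_1>0$ such that $\|u-u^*\|\le\epsilon$ on $[t_0,t_0+t_1]$.

The difference $\theta=T-T^*$ vanishes on $\partial\Omega$ and solves
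\[
\partial_t\theta+u^*\cdot\nabla\theta-\Delta\theta=-\dv\big((u-u^*)T\big).
\]
Thus $\frac d{dt}\|\theta\|^2+\pi^2\|\theta\|^2\le\epsilon^2$ on this interval, and the bound $\|\theta\|\le\epsilon$ persists.
Starting from $T(0)=T^*(0)$ and repeating the step, we get a global weak solution within $\epsilon$ of $(u^*,T^*)$ at all times.
For small $\epsilon$, its Nusselt number is at least half that of $(u^*,T^*)$.\qed

\section{Construction of the column flows}\label{s5}
In this section we prove Proposition \ref{col}.
We prescribe the isotherms and then solve for the velocity and the stress.
Constants are absolute unless stated otherwise.

\subsection{The isotherms}
For $\delta\le\ell\le a$, define a slope $S$ and a wave number $\kappa$ by
\begin{equation}\label{S}
S^3=B\ell^2(1+\eta\ell^{-\beta}),\qquad\kappa=S/\ell,\qquad B=\delta^{\beta-2}/\eta.
\end{equation}
Both change by a factor at most $2$ when $\ell$ is doubled.
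We have $S^3\ge(\ell/\delta)^{2-\beta}\ge1$, and $S(\delta)\le2$ once $\delta^\beta\le\eta$.
We regard $S$ and $\kappa$ as functions of the height through $\ell=\min(r,a)$.

For $J\le j\le J'$, let $k_j$ be the power of $2$ in $[\kappa(2^{-j}),2\kappa(2^{-j}))$.
Let $\vartheta_j=\omega_j(d)^2$ for $j>J$, and let $\vartheta_J=\sum_{j\le J}\omega_j(d)^2$.
Define
\[
Z(\xi,s)=s+c_0\sum_{j=J}^{J'}2^{-j}\vartheta_j(s)\cos(k_j\xi),
\]
where $c_0$ is so small that $|Z-s|\le\frac12\min(d(s),a)$ and $|Z_s-1|\le\frac12$.
Then
\[
\Psi(\xi,y,s)=\big(\xi+X(y,Z),\,y,\,Z\big)
\]
is a diffeomorphism of $\overline\Omega$ with Jacobian $Z_s$, and $r(Z)$ is comparable to $r(s)$.
As functions of $(x,y,z)$, the new coordinates satisfy
\begin{equation}\label{grad}
\nabla\xi=(1,-X_y,-X_z),\qquad Z_s\nabla s=e_3-Z_\xi\nabla\xi.
\end{equation}

For a weight $m(s)$, write $f\in\cS(m)$ if
\[
|\partial_\xi^i\partial_y^j\partial_s^lf|\le C_{ijl}\,m\,\kappa^i\ell^{-j-l}\quad\text{for all }i,j,l\ge0,
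\]
and if, near each $s$, the function $f$ has a period at most $C/\kappa$ in $\xi$ and at most $C\ell$ in $y$, both of the form $2\pi2^{-p}$.
Weights multiply under products, and the operators $I_\xi$ and $I_y$ gain the factors $1/\kappa$ and $\ell$.
By the chain rule,
\[
Z_\xi,\ \partial_\xi\Psi,\ \nabla s\in\cS(S),\qquad Z_s^{\pm1},\ \nabla\xi,\ \partial_y\Psi,\ \partial_s\Psi\in\cS(1).
\]

Let $W(s)$ be the mean of $Z_s|\nabla s|^2$ in $(\xi,y)$, so that $W\in\cS(S^2)$.
By \eqref{grad}, $Z_s|\nabla s|^2\ge c(1+Z_\xi^2)$.
For $d\ge\delta$, one of the nonnegative numbers $\vartheta_j$ is at least $\frac12$, so the mean of $Z_\xi^2$ is at least $cS^2$.
For $d\le\delta$ we have $S\le C$.
Hence $W\ge cS^2$ everywhere.
Define
\[
N=\Big(\int_0^1\frac{ds}W\Big)^{-1},\qquad T=\Theta(s)=1-N\int_0^s\frac{ds'}{W(s')}.
\]
Then $\Theta'\in\cS(N/S^2)$ and $1/\Theta'\in\cS(S^2/N)$.
Near the plates $Z=s$ and $W=1$, so $-\partial_zT=N$ there.
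Since $\frac23(2-\beta)>1$, for small $\delta$ we have
\begin{equation}\label{N}
N^{-1}\le C\int_0^1(\ell/\delta)^{-\frac23(2-\beta)}\,ds\le C(\beta)\,\delta.
\end{equation}

\subsection{The velocity}
Let $q=Z_s(\nabla T\cdot\nabla\xi,\ \nabla T\cdot e_2,\ \nabla T\cdot\nabla s)$.
By the Piola identity,
\[
Z_s\Delta T=\partial_\xi q^1+\partial_yq^2+\partial_sq^3.
\]
Here $q^1,q^2\in\cS(N/S)$ and $q^3\in\cS(N)$.
By the choice of $\Theta$, the mean of $q^3$ in $(\xi,y)$ is the constant $-N$.
Let $\tilde q$ be its mean in $\xi$ alone, and put
\[
\psi_1=\frac{q^1+\partial_sI_\xi(q^3-\tilde q)}{\Theta'}\in\cS(S),\qquad
\psi_2=\frac{q^2+\partial_sI_y(\tilde q+N)}{\Theta'}\in\cS(S^2).
\]
Then $Z_s\Delta T=\Theta'(\partial_\xi\psi_1+\partial_y\psi_2)$.
The field
\[
v=\big(-\partial_s\psi_1,\;-\partial_s\psi_2,\;\partial_\xi\psi_1+\partial_y\psi_2\big)
\]
is divergence free in $(\xi,y,s)$.
Hence
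\[
u_1=Z_s^{-1}\big(v^1\partial_\xi\Psi+v^2\partial_y\Psi+v^3\partial_s\Psi\big)
\]
is divergence free in $\Omega$, and $u_1\cdot\nabla T=\Theta'v^3/Z_s=\Delta T$.
Near the plates $Z=s$ and $X_z=0$, so $q=(0,0,-N)$ and $u_1=0$.

We have $v^1\in\cS(\kappa)$ and $v^2,v^3\in\cS(S\kappa)$.
Therefore $u_1\in\cS(S\kappa)$.
By \eqref{grad}, a derivative in $(x,y,z)$ costs a factor at most $C(\kappa+S/\ell)\le C\kappa$.
Thus, since $\eta\le a^\beta$,
\begin{equation}\label{du}
|\nabla u_1|\le CS\kappa^2=CB(1+\eta\ell^{-\beta})\le CB(1+\eta r^{-\beta}).
\end{equation}

\subsection{The stress}
Put $k=k_J$, $h=c_0a$, and $W_0=1+h^2k^2/2$, and define
\[
\Gamma=hk^3,\qquad R=W_0k^4/N.
\]
By \eqref{S}, $\Gamma$ is comparable to $B$, and $k\to\infty$ as $\delta\to0$.
Once $hk\ge1$, we have $RN\le2\Gamma^2$.

Regard $T$ as a function of $(\xi,z)$.
It has a period at most $C/\kappa$ in $\xi$, with $|T_\xi|\le CN/S$ and $|T_z|\le CN/S^2$.
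Its mean in $\xi$ is $\overline T(z)$.
Let $\Xi=I_\xi(T-\overline T)$ and
\[
\sigma_1=-R\,\Xi\,e_{13}+R\big(I_\xi\Xi_z-X_z\Xi\big)e_{11},
\]
where $\Xi_z$ is taken at fixed $\xi$.
Since $\xi=x-X$, differentiation gives $-\dv\sigma_1=R(T-\overline T)e_3$.
This completes (a).
Moreover,
\[
|\sigma_1|\le CRN/(S\kappa^2)\le C\Gamma^2/B\le C\Gamma,
\]
which together with \eqref{du} proves (b).

If $d(z)\ge3a$, then $d(s)\ge\frac52a$.
For such $s$ and all $\xi$, we have $Z=s+h\cos k\xi$ and $X=0$.
Consequently $\xi=x$, $W=W_0$, $\psi_1=hk\sin kx$, and $\psi_2=0$.
Thus
\[
u_1=hk^2\cos(kx)\,e_3,\qquad\Xi=\frac{Nh}{W_0k}\sin kx,
\]
and (c) follows from the definition of $R$.
Finally, \eqref{N} gives $N\to\infty$ and
\[
R\le CB^2/N\le C(\beta,\eta)\,\delta^{2\beta-3}\le C(\beta,\eta)\,N^{3-2\beta},
\]
which is (d).\qed

\section{Appendix}
The first lemma describes a smoothed von Koch curve with a small angle.

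\begin{lemma}\label{koch}
For small $\epsilon>0$, let $\beta=\log_4\frac2{1+\cos\epsilon}$, which is comparable to $\epsilon^2$.
There is a smooth $g:\bT\times(0,1]\to\bR^2$ such that
\[
|g|\le C,\qquad\tfrac12r^{-\beta}\le|(0,1)+g_y|\le2r^{-\beta},
\]
and $|\partial_y^j\partial_r^lg|\le C_{jl}\,\epsilon\,r^{1-\beta-j-l}$ whenever $l\ge1$ or $j\ge2$.
The constants are independent of $\epsilon$.
\end{lemma}

\begin{proof}
Identify $\bR^2$ with $\mathbb C$, and let $q=4^\beta$ and $m_0=i$.
Suppose that $m_p$ is constant on each interval of the grid $2\pi4^{-p}\mathbb Z$.
Define $m_{p+1}$ by multiplying $m_p$ on the four quarters of each interval by $q$, $qe^{i\epsilon}$, $qe^{-i\epsilon}$, and $q$.
This preserves the mean on each interval.
By induction, $|m_p|=q^p$, and the arguments of $m_p$ on adjacent intervals differ by at most $2\epsilon$.

The primitives $f_p=\int_0^ym_p$ therefore converge to a function $f$ with $|f-f_p|\le C\epsilon(q/4)^p$, and $f-iy$ is periodic.
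Let $4^{-p-1}<r\le4^{-p}$.
On any interval of length $2r$, the function $f$ is within $C\epsilon r^{1-\beta}$ of an affine function whose slope has modulus $q^p\in[q^{-1}r^{-\beta},r^{-\beta}]$.
Set $g=f*\varphi_r-iy$, where $\varphi_r=r^{-1}\varphi(\cdot/r)$ and $\varphi$ is an even mollifier supported in $(-1,1)$.
This convolution preserves affine functions, and the estimates follow.
\end{proof}

For a time-independent $A$ and $f\in L^2(\Omega)^3$, let $\cG_Af\in V$ be the Stokes velocity with force $f$.
The next lemma uses sequential lamination, as in Francfort--Murat \cite{FM} and, for incompressible materials, Kohn--Lipton \cite{KL}.

\begin{lemma}\label{lam}
For $K>1$ there are $\mu_*>1$ and $K_*\in(1,2]$ with the following property.
If $A$ is continuous on $\overline\Omega$ and $\mu_*I\le A\le\mu_*K_*I$, then each $\cG_Af$ is a limit in $L^2$ of fields $\cG_{\mu I}f$ with measurable $\mu:\Omega\to\{1,K\}$.
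\end{lemma}

\begin{proof}
For a unit vector $\nu$, let $\Pi_\nu$ be the orthogonal projection of $\bS$ onto $\{b\otimes\nu+\nu\otimes b:b\perp\nu\}$.
For a constant tensor $B>I$ and $0<t<1$, define $B^*$ by
\begin{equation}\label{lamf}
t(B^*-I)^{-1}=(B-I)^{-1}+(1-t)\Pi_\nu.
\end{equation}
Suppose that $A=B^*$ on an open subset $D$ of a coordinate box.
Form $A_h$ by filling $D$ with layers of $B$ and $I$, normal to $\nu$, with period $h$ and proportions $t$ and $1-t$.
We claim that $u_h=\cG_{A_h}f\to\cG_Af$ in $L^2$.

Given $\xi\in\bS$, put $\varsigma=t^{-1}(B^*-I)\xi$.
Assign the strain $\xi-(1-t)\Pi_\nu\varsigma$ to the layers of $B$, and $\xi+t\Pi_\nu\varsigma$ to the layers of $I$.
This is the strain of a divergence-free field $v_h$, and $\nabla v_h\rightharpoonup\xi$ in $L^2(D)$.
By \eqref{lamf}, $A_hEv_h$ has mean $B^*\xi$ and jumps $\pm(\varsigma-\Pi_\nu\varsigma)$.
These jumps have $\nu$ as an eigenvector, so $A_hEv_h$ is divergence free after subtracting a bounded pressure.

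The velocities $u_h$ are bounded in $H^1$, and their pressures are bounded in $L^2$.
Let $u$ and $\Sigma$ be weak limits of $u_h$ and $A_hEu_h$ along a subsequence.
Apply the div-curl lemma to both sides of $A_hEu_h:Ev_h=A_hEv_h:Eu_h$.
The pressures drop out because the velocities are divergence free.
We get $\Sigma:\xi=B^*\xi:Eu$ in $D$.
Hence $\Sigma=A\,Eu$ in $\Omega$, and the claim follows.

Let $\Pi'_\nu=\Pi_\nu+(K-1)^{-1}I$, and let $\mathcal C$ be the convex cone generated by these operators.
Starting from $KI$ and iterating \eqref{lamf}, we reach every tensor $B$ with
\begin{equation}\label{coneB}
(B-I)^{-1}\in(K-1)^{-1}I+\mathcal C.
\end{equation}
By induction on the number of laminations, the conclusion of the lemma holds when $A$ is constant on finitely many boxes and its values satisfy \eqref{coneB}.

It remains to show that $I$ is an interior point of $\mathcal C$.
Under rotations, the symmetric operators on $\bS$ split into three irreducible subspaces, of dimensions $1$, $5$, and $9$.
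In the weight basis of $\bS\otimes\mathbb C$ about $\nu$, their axially symmetric elements are the multiples of
\[
I,\qquad\diag(2,-1,-2,-1,2),\qquad\diag(1,-4,6,-4,1),
\]
while $\Pi_\nu=\diag(0,1,0,1,0)$.
None of the three is orthogonal to $\Pi'_\nu$, so the $\Pi'_\nu$ span all symmetric operators.
Their average over $\nu$ is thus interior to $\mathcal C$, and it is a positive multiple of $I$.

Define $\mu_*$ by $(\mu_*-1)^{-1}=(K-1)^{-1}+1$.
Then \eqref{coneB} holds for all $B$ near $\mu_*I$, which determines $K_*$.
Uniform approximation of $A$ by piecewise constant tensors completes the proof.
\end{proof}

\end{document}
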